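\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{sinai}{Sinai's theorem}

\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\tW}{\widetilde W}

\begin{document}

\title[Memory loss with moving scatterers]{A short proof of memory loss for
dispersing billiards with moving scatterers}
\author{Claude}
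\date{Autonomous unpublished manuscript}

\begin{abstract}
Stenlund, Young and Zhang proved that a Sinai billiard whose scatterers move
slowly between collisions forgets its initial distribution at a uniform
exponential rate. We give a short proof, starting from Sinai's theorem that a
fixed table is mixing. We parametrize wave fronts by the direction of their
rays and control the variation of densities instead of their distortion. No
homogeneity strips, stable manifolds, coupling, projective cones or spectral
theory are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A light particle bounces among heavy convex bodies on a torus, and between
collisions the bodies shift, turn or deform slightly. Their motion is slow but
otherwise arbitrary, so there need be no equilibrium to converge to. One can
still ask whether two ensembles of particles become indistinguishable.
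Stenlund, Young and Zhang~\cite{SYZ} showed that they do, exponentially fast.
Their proof carries a large part of the theory of dispersing billiards over to
the time-dependent setting. Our purpose is to show that most of this theory
can be bypassed.

\subsection{Main results and issues}
We prove the main theorem of~\cite{SYZ} at full strength, for rigid and for
deforming scatterers. As in that paper, a flight starts in one configuration
and ends in another, so the collision maps need not be injective, surjective
or measure preserving. There are three issues.

The first is grazing collisions, where expansion and distortion are unbounded.
The usual remedy is to cut the phase space into infinitely many homogeneity
strips. However, the factor by which a density is multiplied is the
\emph{reciprocal} of the expansion, and this is a uniformly Lipschitz function
of the outgoing direction. We use only its variation. A curve then has
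boundedly many images, and integrals against densities reduce to plain
integrals over subcurves.

The second is the comparison of nearby curves, which in~\cite{SYZ} goes
through Cantor sets of stable manifolds determined by the entire future. We
pair rays that are \emph{parallel}, and redo the pairing after each collision.
Only one collision ever has to be examined.

The third is to turn the mixing of a fixed table into a rate. We mollify the
observable twice, which reduces the question to a compact family of smooth
functions and a fixed number of collisions. Moving the scatterers is then a
matter of bounded convergence.

\subsection{Relevant works}
Mixing for fixed tables is due to Sinai~\cite{Sinai} and exponential mixing to
Young~\cite{Young}. The argument of~\cite{SYZ} extends the coupling proof
in~\cite{Chernov,CD,CM}.

Closest to our proof is the functional approach. Building on~\cite{BKL,DL08},
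Demers and Zhang~\cite{DZ11,DZ13} obtained a spectral gap for billiard maps
and their perturbations. Demers and Liverani~\cite{DL23} proved memory loss
for sequences of billiard maps by means of projective cones; see~\cite{DL26}
for a recent survey. These billiard results concern invertible maps, and they
use homogeneity strips, distortion bounds, and test functions on curves.
Strips and distortion bounds also remain part of recent coupling
proofs~\cite{Can}.

Several ideas below are borrowed. Our two seminorms are stripped-down,
time-reversed versions of the strong stable and strong unstable norms
of~\cite{DL08,DZ11}, and the division into matched and unmatched pieces comes
from the same papers. Measuring a front by its opening angle amounts to using
the adapted metric of~\cite[Section~5.10]{CM}, and Lemma~\ref{lem:pieces} is a
variant of Chernov's one-step expansion estimate~\cite[Lemma~5.56]{CM}.
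Controlling the variation of the reciprocal of the derivative is classical for
interval maps~\cite{LY,Rychlik}. The scheme that combines a uniform
Lasota--Yorke inequality with the mixing of a nearby reference map is also
known; see~\cite{KL} and~\cite[Appendix~A]{CGT}. What we believe to be new is
that variation estimates make strips, distortion bounds and test functions
unnecessary here, together with the resulting short proof.

\subsection{About the exposition}
Apart from the elementary properties of the collision map, we quote one
result, Sinai's theorem. It concerns a single fixed table and provides no
rate. The proofs in~\cite{SYZ,DL23} rely on it as well. No lemma of~\cite{SYZ}
is used.

Section~\ref{sec:statements} states the results and reduces them to
Theorem~\ref{thm:tech}. Section~\ref{sec:geometry} contains the geometry, and
Section~\ref{sec:evolution} turns it into two inequalities for observables.
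Theorem~\ref{thm:tech} is proved in Section~\ref{sec:proof}. In
Section~\ref{sec:completion} we recover Theorems~1--4 of~\cite{SYZ}. We do not
treat the supplementary results of that paper on singular initial measures
(the primed theorems) and on external fields (Theorem~E).

\section{Precise statement of main results}\label{sec:statements}

\subsection{Setup}
We lift the torus to the plane. A \emph{configuration}
$\cK=(B_1,\dots,B_\fs)$ is a list of compact convex domains, each given up to
translation by $\IZ^2$, with $C^3$ boundaries of positive curvature. Its
\emph{scatterers} are the sets $B_i+\ell$, $\ell\in\IZ^2$. With $d_H$ the
Hausdorff distance, we put
\[
d(\cK,\cK')=\max_i\min_{\ell\in\IZ^2}d_H(B_i,B_i'+\ell).
\]
Let $e(\theta)=(\cos\theta,\sin\theta)$ and $e^\perp(\theta)=e(\theta+\pi/2)$.
For a scatterer $B$, let $y_B(\alpha)$ be the boundary point with outward
normal $e(\alpha)$, and let $\kappa(\alpha)$ be the curvature there. Thus
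$y_B'(\alpha)=e^\perp(\alpha)/\kappa(\alpha)$.

We fix $\fs$ and a $d$-compact set $\IK$ of configurations which satisfy the
following, with common positive constants:
\begin{itemize}
\item[(H1)] $\kappa^{\min}\le\kappa\le\kappa^{\max}$ and $|\kappa'|\le L$;
\item[(H2)] distinct scatterers are at distance at least $2\tau_0$;
\item[(H3)] every segment of length $\ft$ meets the interior of a scatterer.
\end{itemize}
The phase space, common to all configurations, is
\[
\cM=\{1,\dots,\fs\}\times(\IR/2\pi\IZ)\times(-\tfrac\pi2,\tfrac\pi2),
\qquad \rd m=\rd\theta\,\rd\vf .
\]
The point $(i,\theta,\vf)$ stands for the ray with direction $e(\theta)$ and
base point $y_{B_i}(\theta-\vf)$, so that $\vf$ is its angle with the normal.
We write
\[
c=\cos\vf/\kappa(\theta-\vf).
\]
If $r$ denotes arclength on the boundary, then
$c\,\rd m=\cos\vf\,\rd r\,\rd\vf$. Let $\mu_\cK$ be this measure, normalized
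to a probability.

A pair $(\cK,\cK')$ in $\IK$ is \emph{admissible} if $d(\cK,\cK')<\tau_0$.
Each scatterer $B$ of $\cK$ then has a displaced copy in $\cK'$, within
Hausdorff distance $\tau_0$. The other scatterers of $\cK'$ are at distance at
least $\tau_0$ from $B$, and we call them the \emph{targets} of $B$. The map
$F_{\cK',\cK}:\cM\to\cM$ follows a ray from $B$ to the first target whose
interior it meets, and reflects it at the point of entry. By (H3), the flight
time is at most a uniform constant. We discard the targets that are farther
from $B$ than this, which by (H2) leaves a bounded number.

This is the map of~\cite{SYZ}, in which $\cK$ is replaced by $\cK'$ during the
flight. Our convention of ignoring tangential contacts is immaterial. Rays
tangent to a target form a null set, outside of which the map is a local
diffeomorphism, so almost no orbit is affected.

A sequence $(\cK_n)$ is admissible if its consecutive pairs are. We then write
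\[
F_n=F_{\cK_n,\cK_{n-1}},\qquad \cF_n=F_n\circ\dots\circ F_1 .
\]
The result we quote is the following; see~\cite{Sinai}
and~\cite[Section~6.7]{CM}.

\begin{sinai}
For each $\cK\in\IK$, the classical billiard map $F_{\cK,\cK}$ preserves
$\mu_\cK$ and is mixing with respect to it.
\end{sinai}

\subsection{Main results}
For $0<\gamma\le1$ let $\|f\|_{C^\gamma}=\|f\|_\infty+|f|_\gamma$, where the
H\"older constant $|f|_\gamma$ is computed within the components of $\cM$. For
$\gamma=1$ we write $\|f\|_\Lip$.

\begin{thm}\label{thm:main}
There exist $\ve>0$, $C>0$ and $\omega\in(0,1)$, depending only on $\IK$, with
the following property. Let $\cK_0,\dots,\cK_n\in\IK$ satisfy
$d(\cK_{j-1},\cK_j)<\ve$ for $1\le j\le n$. Then
\[
\left|\int_\cM f\circ\cF_n\cdot h\,\rd m\right|
\le C\,\|f\|_{C^\gamma}\|h\|_{C^\gamma}\,\omega^{\gamma n}
\]
for all $\gamma\in(0,1]$ and all $\gamma$-H\"older $f$ and $h$ with
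$\int h\,\rd m=0$.
\end{thm}

Two configuration spaces are considered in~\cite{SYZ}. In both, the gaps
between scatterers are bounded below, and every segment of a given length
meets a scatterer at an angle greater than a given $\vf_0>0$. In the first,
the scatterers are rigid copies of fixed $C^3$ bodies of positive curvature,
and the metric compares positions and orientations. In the second, their
shapes vary subject to uniform curvature and $C^{3+\Lip}$ bounds, and the
metric is the $C^3$ distance. The next statement is Theorems~1 and~2
of~\cite{SYZ}. Its functions are written in the usual coordinates $(r,\vf)$.

\begin{cor}\label{cor:SYZ}
For either space there is $\ve>0$ such that the following holds. Let
$\rd\mu^i=\rho^i\cos\vf\,\rd r\,\rd\vf$, $i=1,2$, be probability measures with
$\frac16$-H\"older $\log\rho^i$, and let $\gamma>0$. Along every finite or
infinite sequence of configurations with steps smaller than $\ve$,
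\[
\left|\int f\circ\cF_n\,\rd\mu^1-\int f\circ\cF_n\,\rd\mu^2\right|
\le C_\gamma(\|f\|_\infty+|f|_\gamma)\,\theta_\gamma^n
\]
for all $n$ and all $\gamma$-H\"older $f$. Here $\theta_\gamma<1$ depends only
on $\gamma$ and the space, and $C_\gamma$ depends in addition on the H\"older
constants of $\log\rho^i$.
\end{cor}

\subsection{Main technical result}
From now on $C$ denotes a constant that depends only on $\IK$ and may change
from line to line. Such constants are called \emph{uniform}.

\begin{thm}\label{thm:tech}
To each $\cK\in\IK$ one can attach a seminorm $\|\cdot\|_\cK$ on the bounded
Borel functions on $\cM$, with values in $[0,\infty]$, so that the following
hold.
\begin{itemize}
\item[(a)] $\|f\|_\cK\le C\|f\|_\Lip$, and
$|\int uh\,\rd m|\le C\|u\|_\cK\|h\|_\Lip$ whenever $\int h\,\rd m=0$.
\item[(b)] $\|u\circ\cF_n\|_{\cK_0}\le C\|u\|_{\cK_n}$ for every admissible
sequence and every $n$.
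\item[(c)] For each $\cK\in\IK$ there are $N(\cK)\ge1$ and
$\ve(\cK)\in(0,\tau_0/2)$ such that
\[
\|u\circ\cF_n\|_{\cK_0}\le\tfrac12\|u\|_{\cK_n}
\]
for every admissible sequence with $n\ge N(\cK)$ and
$d(\cK_j,\cK)<\ve(\cK)$ for $n-N(\cK)\le j\le n$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:tech}]
We begin with the covering argument of~\cite{SYZ}. Cover $\IK$ by finitely
many balls with centers $\cK^q$ and radii $\ve(\cK^q)/2$. Put
$N=\max_qN(\cK^q)$ and $\ve=\min_q\ve(\cK^q)/(2N)$. Then (c) applies to every
block of $N$ consecutive maps. Using (b) for the last, incomplete block, and
then (a), we get
\begin{equation}\label{eq:lipdecay}
\left|\int f\circ\cF_n\cdot h\,\rd m\right|
\le C\,2^{-n/N}\|f\|_\Lip\|h\|_\Lip
\qquad\text{if }\int h\,\rd m=0 .
\end{equation}

Now let $\|f\|_{C^\gamma}=\|h\|_{C^\gamma}=1$ and $0<t\le1$. Put
$f_t(x)=\inf_y\{f(y)+t^{\gamma-1}\operatorname{dist}(x,y)\}$, with $y$ in the
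component of $x$. Then $\|f-f_t\|_\infty\le t^\gamma$ and
$\|f_t\|_\Lip\le C/t$. Approximate $h$ in the same way, and subtract from
$h_t$ its mean, which is at most $t^\gamma$ in modulus.
By~\eqref{eq:lipdecay}, the integral in Theorem~\ref{thm:main} is at most
$C(t^\gamma+t^{-2}2^{-n/N})$. Take $t=\omega^n$ with $\omega=2^{-1/(3N)}$.
\end{proof}

\noindent\textbf{Standing convention.} All pairs and sequences below are
admissible. We write $F$ for a single map $F_{\cK',\cK}$. Curves and seminorms
refer to the configuration in force at the relevant time: $\cK'$ for a
function $u$, and $\cK$ for $u\circ F$.

\section{Preliminaries I: Geometry of one collision}\label{sec:geometry}

We set
\[
\lambda=(1+\kappa^{\min}\tau_0)^{-1}<1,
\]
and record the elementary inequality
\begin{equation}\label{eq:sine}
|\vf-\tilde\vf|^2\le C|\sin\vf-\sin\tilde\vf|,
\qquad \vf,\tilde\vf\in[-\tfrac\pi2,\tfrac\pi2].
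\end{equation}

\subsection{Fronts}
The uniform constant $D$ in the next definition is chosen in
Lemma~\ref{lem:reflect}.

\begin{defn}
A \emph{front} is a $C^2$ curve $W(\theta)=(i,\theta,\vf(\theta))$ in $\cM$,
defined over an open interval $J\subset\IR$, such that
\[
\tfrac12\le\vf'\le1\qquad\text{and}\qquad(c+\tau_0)|\vf''|\le D .
\]
It is \emph{strict} if the last inequality holds with $\lambda D$ in place of
$D$. We write $|W|=|J|$ and $\int_Wu=\int_Ju(W(\theta))\,\rd\theta$.
\end{defn}

Note that $|W|\le2\pi$, and that the restriction of a (strict) front to a
subinterval is again one. The base points
$q(\theta)=y_{B_i}(\theta-\vf(\theta))$ satisfy $|q'|\le C$ and
\begin{equation}\label{eq:diverge}
q'\cdot e^\perp(\theta)=c\,(1-\vf')\ge0 .
\end{equation}

Suppose a ray with direction $\theta$ enters a target $B_*$ at
$y_{B_*}(\alpha_*)$ and is reflected into the ray with coordinates
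$(\theta_*,\vf_*)$. The law of reflection reads
\begin{equation}\label{eq:law}
\alpha_*=\theta+\pi+\vf_*,\qquad\theta_*=\theta+\pi+2\vf_* .
\end{equation}
We use these formulas to define $\alpha_*$ and $\theta_*$ as real numbers.

\begin{lem}[Reflection]\label{lem:reflect}
Let $W$ be a front all of whose rays meet the interior of a target $B_*$.
Reflect them off $B_*$, disregarding the other targets. If $D$ is large
enough, then:
\begin{itemize}
\item[(i)] $\rd\vf_*/\rd\theta\le-1$ and $|\rd(\sin\vf_*)/\rd\theta|\le C$;
\item[(ii)] $\theta\mapsto\theta_*$ has an inverse $\psi$, and the
\emph{weight} $g=-\psi'$ satisfies
\[
0<g\le\lambda,\qquad g\le C\cos\vf_*,\qquad|g'|\le C;
\]
\item[(iii)] the reflected rays, parametrized by $\theta_*$, form a strict
front.
\end{itemize}
\end{lem}

\begin{proof}
The flight time $\tau$ and the angle $\alpha_*$ solve
$q+\tau e(\theta)=y_{B_*}(\alpha_*)$, and they are $C^2$ in $\theta$ by the
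implicit function theorem. Differentiate, and take the scalar product with
$e^\perp(\theta)$. With $c_*=\cos\vf_*/\kappa(\alpha_*)$, this gives
\[
-c_*\frac{\rd\alpha_*}{\rd\theta}=R,\qquad\text{where}\quad
R=\tau+c(1-\vf')\in[\tau_0,C].
\]
By~\eqref{eq:law},
\[
\frac{\rd\vf_*}{\rd\theta}=-\frac{c_*+R}{c_*},\qquad
g=\frac{c_*}{c_*+2R},\qquad
\frac{\rd\vf_*}{\rd\theta_*}=\frac{1+g}2 .
\]
This proves (i), the first two bounds in (ii), and the slope condition in
(iii).

Let a dot denote $\rd/\rd\theta_*$. The derivatives $\dot\theta$, $\dot\vf$,
$\dot\vf_*$ and $\dot\alpha_*$ are at most $1$ in modulus. By (H1), therefore,
$\dot c$, $\dot c_*$ and $\dot\tau$ are $O(1)$, with bounds independent of
$D$. Hence $\dot R=gc\vf''+O(1)$, and
\[
(c_*+2R)\,\ddot\vf_*=(c_*+2R)\frac{\dot g}2
=\frac{R\dot c_*-c_*\dot R}{c_*+2R}=-g^2c\vf''+O(1).
\]
Thus $(c_*+\tau_0)|\ddot\vf_*|\le\lambda^2D+O(1)$, and we fix $D$ so large
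that this is at most $\lambda D$. Finally,
$|\dot g|=2|\ddot\vf_*|\le2D/\tau_0$.
\end{proof}

\subsection{Cutting}
A \emph{piece} of a front $W$ is an open subinterval of $J$ whose rays all hit
the same target first. By Lemma~\ref{lem:reflect}, each piece has an image
front, an inverse map $\psi$ and a weight $g$. For a Lipschitz function $\rho$
on an interval, let
\[
Z(\rho)=\sup|\rho|+\int|\rho'| .
\]

\begin{lem}[One-step estimate]\label{lem:pieces}
There are uniform constants $\vartheta<1$ and $\delta>0$ such that every front
$W$ can be divided, up to finitely many points, into at most $C$ pieces $J_j$
whose images $W_j$ and weights $g_j$ satisfy
\[
\int_Wu\circ F=\sum_j\int_{W_j}g_j\,u,\qquad
\sum_j\int g_j=|W|,\qquad
\sum_jZ(g_j)\le\vartheta+|W|/\delta .
\]
\end{lem}

\begin{proof}
The two identities are changes of variable. Since $J$ can be cut into at most
$1+|W|/\delta$ intervals of length at most $\delta$, it suffices to obtain
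$\sum_jZ(g_j)\le\vartheta$ when $|W|\le\delta$.

For a target $B_*$, consider the open set of $\theta\in J$ for which the ray
$W(\theta)$ meets the interior of $B_*$, other targets being disregarded. Let
$U$ be a component of this set. On $U$ the angle $\vf_*$ is strictly monotone.
At an endpoint of $U$ that lies in $J$ it tends to $\pm\pi/2$, for otherwise
the limiting ray would also enter $B_*$. By Lemma~\ref{lem:reflect}(i)
and~\eqref{eq:sine}, $\vf_*$ and $\theta_*$ vary by at most $C\sqrt\delta$ on
$U$. For small $\delta$ we draw two conclusions.

First, $U$ cannot have both of its endpoints in $J$. So $J\setminus U$ is an
interval, and each target contributes at most two components. Second, by
Lemma~\ref{lem:reflect}(ii), the weight of $U$ satisfies
\[
Z(g)\le\lambda+C\sqrt\delta\quad\text{if }U=J,\qquad
Z(g)\le C\sqrt\delta\quad\text{if }U\ne J .
\]

If two components $U$ and $U'$ overlap, their targets are met in the same
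order throughout the interval $U\cap U'$, because the two entry times are
continuous and never equal. Hence the part of $U$ on which its target is hit
first is the intersection of $U$ with some of the intervals $J\setminus U'$.
It is therefore an interval. These intervals partition $J$, and we take their
nonempty interiors as the pieces. There are at most $C$ of them, and at most
one comes from a component equal to $J$. So
$\sum_jZ(g_j)\le\lambda+C\sqrt\delta$, which is less than $1$ for small
$\delta$.
\end{proof}

\subsection{Matching}
Two fronts $W$ and $\tW$ are \emph{parallel} if they have the same index $i$
and the same interval $J$. Their distance is the largest distance between
corresponding lines:
\[
\Delta(W,\tW)=\sup_{\theta\in J}
\bigl|(q(\theta)-\tilde q(\theta))\cdot e^\perp(\theta)\bigr| .
\]
The $\vf$-derivative of $y_{B_i}(\theta-\vf)\cdot e^\perp(\theta)$ is $-c$.
So (H1) and~\eqref{eq:sine} give
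\begin{equation}\label{eq:dist}
C^{-1}\sup|\vf-\tilde\vf|^2\le\Delta(W,\tW)\le C\sup|\vf-\tilde\vf| .
\end{equation}

\begin{lem}[Matching]\label{lem:match}
There is a uniform $\zeta_0>0$ with the following property. Let $W$ and $\tW$
be parallel fronts with $0<\zeta=\Delta(W,\tW)\le\zeta_0$. Let $J_*$ be a
piece of $W$, with target $B_*$, image $W_*$ and inverse map $\psi$. Let $I$
be the interval of those $s$ for which $\psi(s)$ is farther than $\sqrt\zeta$
from the ends of $J_*$, and suppose $I\neq\emptyset$. Then $\tW$ has a piece
contained in $J_*$, with target $B_*$, whose image $\tW_*$ and inverse map
$\tilde\psi$ are defined over $I$ and satisfy
\[
|\tilde\psi-\psi|\le C\zeta,\qquad\Delta(W_*|_I,\tW_*)\le\lambda\zeta .
\]
\end{lem}

\begin{proof}
Fix $s\in I$ and put $\theta_0=\psi(s)$. We work in the window
$|\theta-\theta_0|\le\sqrt\zeta$, which lies in $J_*$. By~\eqref{eq:dist}, the
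rays of both fronts in this window have base points and directions within
$C\sqrt\zeta$ of one another. Suppose $w$ is within $C\sqrt\zeta$ of a point
at which one of these rays meets a target. Since targets are at distance
between $\tau_0$ and $C$ from the base points, for small $\zeta_0$ we have
\begin{equation}\label{eq:ahead}
(w-q(\theta))\cdot e(\theta)\ge\tau_0/2\quad\text{and}\quad
(w-\tilde q(\theta))\cdot e(\theta)\ge\tau_0/2
\end{equation}
throughout the window. We also require $4\zeta_0/\tau_0<\sqrt{\zeta_0}$.

\smallskip\noindent
\emph{A ray of $\tW$ that $B_*$ reflects into direction $s$.}
Let $\phi(\theta)=(s-\theta-\pi)/2$. Then $\phi(\theta_0)$ is the angle of
reflection of $W(\theta_0)$, and $|\phi(\theta_0)|<\pi/2-\sqrt\zeta$ by
Lemma~\ref{lem:reflect}(i). So $|\phi|<\pi/2$ in the window.
By~\eqref{eq:law}, a ray with direction $\theta$ through the point
$z(\theta)=y_{B_*}(s-\phi(\theta))$ enters $B_*$ there and is reflected into
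direction $s$. We have
\[
z'\cdot e^\perp(s)=a,\qquad z'\cdot e^\perp(\theta)=-a,\qquad\text{where}\quad
a=\frac{\cos\phi}{2\kappa(s-\phi)}\in\Bigl(0,\frac1{2\kappa^{\min}}\Bigr].
\]
Put $H(\theta)=(\tilde q(\theta)-z(\theta))\cdot e^\perp(\theta)$. As
$z(\theta_0)$ lies on the ray $W(\theta_0)$, we have $|H(\theta_0)|\le\zeta$.
By~\eqref{eq:diverge} and~\eqref{eq:ahead},
\[
H'=\tilde q'\cdot e^\perp(\theta)+a+(z-\tilde q)\cdot e(\theta)
\ge a+\tau_0/2\ge a/\lambda .
\]
Hence $H$ has a unique zero $\tilde\theta$ in the window, and
$|\tilde\theta-\theta_0|\le2\zeta/\tau_0$. The ray $\tW(\tilde\theta)$ passes
through $\tilde z=z(\tilde\theta)$, and
\begin{equation}\label{eq:contract}
\bigl|(\tilde z-z(\theta_0))\cdot e^\perp(s)\bigr|
=\left|\int_{\theta_0}^{\tilde\theta}a\,\rd\theta\right|
\le\lambda|H(\theta_0)|\le\lambda\zeta .
\end{equation}

\smallskip\noindent
\emph{This ray is not intercepted.}
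Suppose that it passes through an interior point $w$ of another target before
reaching $\tilde z$. The function
$\theta\mapsto(q(\theta)-w)\cdot e^\perp(\theta)$ is at most $\zeta$ in
modulus at $\tilde\theta$. Its derivative is at least $\tau_0/2$, again
by~\eqref{eq:diverge} and~\eqref{eq:ahead}. So $w$ lies on a ray
$W(\hat\theta)$ with $|\hat\theta-\tilde\theta|\le2\zeta/\tau_0$. Since
$\hat\theta\in J_*$, that ray meets $B_*$ at a point $\hat z$ before reaching
$w$. Thus
\[
\hat z=w-\hat t\,e(\hat\theta),\qquad\tilde z=w+\tilde t\,e(\tilde\theta),
\qquad\hat t,\tilde t\in(0,C].
\]
The point $(\tilde t\hat z+\hat t\tilde z)/(\hat t+\tilde t)$ belongs to $B_*$
by convexity, and it is within $C\zeta$ of $w$. For small $\zeta_0$ this
contradicts (H2).

\smallskip
Set $\tilde\psi(s)=\tilde\theta$. This function is continuous by the implicit
function theorem, and $\tW(\tilde\psi(s))$ hits $B_*$ first and leaves in
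direction $s$. So $\tilde\psi(I)$ is a piece with inverse map $\tilde\psi$,
and~\eqref{eq:contract} is the asserted bound on the distance.
\end{proof}

\section{Preliminaries II: Evolution of observables}\label{sec:evolution}

\subsection{Two seminorms}
Fix a uniform constant $P$ so large that
\[
\sigma=\lambda^{1/4}\Bigl(1+\frac1{P\delta}\Bigr)<1 .
\]
We measure a bounded Borel function $u$ along fronts and transversally to them
by
\[
A(u)=\sup_W\frac{\bigl|\int_Wu\bigr|}{|W|^{1/2}},\qquad
T(u)=\sup_{W,\tW}
\frac{\bigl|\int_Wu-\int_{\tW}u\bigr|}{\Delta(W,\tW)^{1/4}\,(1+P|W|)} .
\]
The second supremum is over pairs of distinct parallel fronts. Adding a
constant to $u$ does not change $T(u)$. The seminorm of
Theorem~\ref{thm:tech} is
\[
\|u\|=[u]+T(u),\qquad\text{where}\quad[u]=\inf_{\beta\in\IR}A(u-\beta).
\]
By~\eqref{eq:dist},
\begin{equation}\label{eq:lip}
A(f)+T(f)\le C\|f\|_\Lip .
\end{equation}
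The next lemma is the reason no densities appear in these definitions.

\begin{lem}\label{lem:layers}
Let $v$ be bounded and Borel, and $\rho$ Lipschitz, on a bounded open
interval. Below, $I$ ranges over its subintervals and $a,b\ge0$.
\begin{itemize}
\item[(i)] If $|\int_Iv|\le a+b|I|$ for all $I$, and $\rho\ge0$, then
$|\int\rho v|\le aZ(\rho)+b\int\rho$.
\item[(ii)] If $|\int_Iv|\le a|I|^{1/2}$ for all $I$, then
$|\int\rho v|\le2a\bigl(Z(\rho)\int|\rho|\bigr)^{1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\int\rho v=\int_0^{\sup\rho}\bigl(\int_{\{\rho>t\}}v\bigr)\rd t$. The
set $\{\rho>t\}$ has at most $1+\#\rho^{-1}(t)$ components, and
$\int\#\rho^{-1}(t)\,\rd t=\int|\rho'|$. This gives (i). For (ii), use
\begin{equation}\label{eq:amgm}
|I|^{1/2}\le\tfrac12(t+|I|/t),\qquad t>0,
\end{equation}
apply (i) to the positive and negative parts of $\rho$, and minimize over $t$.
\end{proof}

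The rays issuing from one boundary point form a front,
$\theta\mapsto(i,\theta,\theta-\alpha)$. These fronts foliate $\cM$, and
$\rd m=\rd\theta\,\rd\alpha$. Applying Lemma~\ref{lem:layers}(ii) on each of
them, we obtain
\begin{equation}\label{eq:pairing}
\left|\int_\cM uh\,\rd m\right|\le C\,A(u)\,\|h\|_\Lip .
\end{equation}

\subsection{Growth}
Call $u$ \emph{$(a,b)$-bounded} if $|\int_Wu|\le a+b|W|$ for all fronts $W$.

\begin{lem}[Growth lemma]\label{lem:growth}
If $u$ is $(a,b)$-bounded, then $u\circ\cF_n$ is
$(\vartheta^na,\,b+Ca)$-bounded. For every $u$ and every front $W$,
\begin{equation}\label{eq:growth}
\left|\int_Wu\circ\cF_n\right|
\le A(u)\,(\vartheta^n+C|W|)^{1/2}\,|W|^{1/2}.
\end{equation}
In particular, $A(u\circ\cF_n)\le CA(u)$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:pieces} and~\ref{lem:layers}(i), composition with one map
turns $(a,b)$ into $(\vartheta a,\,b+a/\delta)$. Iterating gives the first
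claim. By~\eqref{eq:amgm}, $u$ is $(tA(u)/2,\,A(u)/(2t))$-bounded for every
$t>0$. Apply the first claim and minimize over $t$ to get~\eqref{eq:growth}.
\end{proof}

\subsection{Transversal contraction}

\begin{lem}\label{lem:transversal}
$T(u\circ F)\le\sigma T(u)+CA(u)$.
\end{lem}

\begin{proof}
Let $W$ and $\tW$ be parallel fronts at distance $\zeta>0$. We must show that
\begin{equation}\label{eq:goal}
\left|\int_Wu\circ F-\int_{\tW}u\circ F\right|
\le\zeta^{1/4}\bigl(\sigma T(u)(1+P|W|)+CA(u)\bigr).
\end{equation}
For $\zeta>\zeta_0$ this follows from $A(u\circ F)\le CA(u)$. Otherwise divide
$W$ into pieces $J_j$ by Lemma~\ref{lem:pieces}, and apply
Lemma~\ref{lem:match} to each. This gives intervals $I_j$, possibly empty, and
fronts $\tW_j$ over $I_j$ with inverse maps $\tilde\psi_j$ and weights
$\tilde g_j$.

Each of the sets $J_j\setminus\psi_j(I_j)$ and $J_j\setminus\tilde\psi_j(I_j)$
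consists of at most two intervals, of length at most $C\sqrt\zeta$. Together
these unmatched parts contribute at most
$C\zeta^{1/4}A(u\circ F)\le C\zeta^{1/4}A(u)$. What remains of the difference
in~\eqref{eq:goal} is
\[
\sum_j\int_{I_j}g_j\cdot(u\circ W_j-u\circ\tW_j)
+\sum_j\int_{I_j}(g_j-\tilde g_j)\cdot u\circ\tW_j .
\]

Over any subinterval $I\subset I_j$, the integral of $u\circ W_j-u\circ\tW_j$
is at most $(\lambda\zeta)^{1/4}T(u)(1+P|I|)$ in modulus. By
Lemmas~\ref{lem:layers}(i) and~\ref{lem:pieces}, the first sum is bounded by
\[
(\lambda\zeta)^{1/4}T(u)\bigl(\vartheta+|W|/\delta+P|W|\bigr)
\le\zeta^{1/4}\sigma T(u)(1+P|W|).
\]

For the second sum let $\chi=\tilde\psi_j-\psi_j$, so that
$\chi'=g_j-\tilde g_j$. We know that $|\chi|\le C\zeta$, $|\chi'|\le1$ and
$|\chi''|\le C$. On any subinterval of length $\sqrt\zeta$, the mean value
theorem gives $|\chi'|\le C\sqrt\zeta$ at one point, and the bound on $\chi''$
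extends this to all points. Therefore $\int_{I_j}|\chi'|\le C\sqrt\zeta$, an
estimate which is trivial when $|I_j|\le\sqrt\zeta$. Since $Z(\chi')\le C$,
Lemma~\ref{lem:layers}(ii) bounds the second sum by $C\zeta^{1/4}A(u)$.
\end{proof}

Iterating Lemma~\ref{lem:transversal} and using Lemma~\ref{lem:growth}, we get
\begin{equation}\label{eq:LY0}
A(u\circ\cF_n)+T(u\circ\cF_n)\le\sigma^nT(u)+CA(u).
\end{equation}
Applying this to $u-\beta$ and taking the infimum over $\beta$ gives
\begin{equation}\label{eq:LY}
\|u\circ\cF_n\|\le\sigma^nT(u)+C[u].
\end{equation}

\section{Proof of Theorem~\ref{thm:tech}}\label{sec:proof}

\subsection{Synopsis}
Part (a) follows from~\eqref{eq:lip} and from~\eqref{eq:pairing} applied to
$u-\beta$. Part (b) follows from~\eqref{eq:LY}. For (c),
inequality~\eqref{eq:LY} shows that the task is to make $[u\circ\cF_n]$ small.
Short fronts are taken care of by~\eqref{eq:growth}. On long fronts we mollify
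at time $n$, which makes the observable smooth, and again at time $1$, which
in effect replaces the front by a smooth density. Mixing then applies. This is
the only place where the configurations must stay close to a fixed one.

\subsection{Mollification}
For small $t>0$, fix a smooth probability density $k_t$ on $\IR^2$ supported
in $\{|\xi|\le t\}$. Extend $u$ by zero to $|\vf|\ge\pi/2$, and put
\[
S_tu(x)=\int u(x+\xi)\,k_t(\xi)\,\rd\xi ,
\]
where $\xi$ acts by translation in the coordinates $(\theta,\vf)$. We write
$C_t$ for constants that depend only on $\IK$ and $t$. Note that
$S_tu(x)=\int_\cM u\,k_{t,x}\,\rd m$, where $k_{t,x}=k_t(\,\cdot-x)$ on the
component of $x$ and $k_{t,x}=0$ elsewhere.

\begin{lem}\label{lem:smooth}
For $t$ below a uniform constant, $\|S_tu\|_\Lip\le C_tA(u)$, and
\[
\left|\int_W(u-S_tu)\circ\cF_n\right|\le Ct^{1/4}\bigl(A(u)+T(u)\bigr)
\]
for all fronts $W$ and all $n\ge1$.
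\end{lem}

\begin{proof}
The first bound is~\eqref{eq:pairing}, applied to $k_{t,x}$ and its
derivatives in $x$.

Let $V$ be a strict front over $J$, and let $|\xi|\le t$. Let $V_\xi$ be the
part of the translate $V+\xi$ that lies in $\cM$. It is connected because
$\vf$ is monotone on $V$. Translation preserves $\vf'$ and $\vf''$, and it
increases $c+\tau_0$ by a factor of at most $1+Ct\le1/\lambda$. So $V_\xi$ is
a front, or is empty.

Since $\vf'\ge\frac12$, the front $V_\xi$ is defined at all points of $J$
farther than $3t$ from the ends. Over these points $V$ and $V_\xi$ are
parallel, at distance at most $Ct$ by~\eqref{eq:dist}. The rest of each
consists of at most two arcs of length at most $6t$. Hence
\[
\left|\int_Vu-\int_{V_\xi}u\right|\le a,\qquad\text{where}\quad
a=Ct^{1/4}\bigl(A(u)+T(u)\bigr).
\]
Averaging over $\xi$ gives $|\int_V(u-S_tu)|\le a$ for every strict front $V$.
The images in Lemma~\ref{lem:pieces} are strict, so
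Lemma~\ref{lem:layers}(i) shows that $(u-S_tu)\circ F_n$ is $(Ca,0)$-bounded.
Now apply Lemma~\ref{lem:growth} to the remaining $n-1$ maps.
\end{proof}

\subsection{Uniform mixing}

\begin{lem}\label{lem:mixing}
Let $\cK\in\IK$ and $\eta>0$. For every sufficiently large $n$ there is
$\ve\in(0,\tau_0/2)$ such that, if $\cK_0,\dots,\cK_n$ are within $\ve$ of
$\cK$, then
\[
\left|\int f\circ\cF_n\cdot h\,\rd m\right|\le\eta\,\|f\|_\Lip\|h\|_\Lip
\]
for all Lipschitz $f$ and $h$ with $\int f\,\rd\mu_\cK=0$.
\end{lem}

\begin{proof}
The left side is at most $m(\cM)\|f\|_\infty\|h\|_\infty$, and bounded sets of
Lipschitz functions are totally bounded in the supremum norm. So it suffices
to make the integral small for finitely many pairs $(f,h)$, and hence for one.

Let $F=F_{\cK,\cK}$. The measure $h\,\rd m$ has an integrable density with
respect to $\mu_\cK$, so Sinai's theorem gives
$\int f\circ F^n\cdot h\,\rd m\to0$. Fix a large $n$. For almost every $x$,
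none of the first $n$ flights of its $F$-orbit is tangent to a target. Each of
these flights enters its target transversally and keeps a positive distance
from the others. This persists under small changes of the ray and of the
scatterers, and the point of entry and the normal there vary continuously.
(Outward normals of smooth convex bodies converge when the bodies converge in
$d_H$.) Hence $\cF_nx\to F^nx$ as $\cK_0,\dots,\cK_n\to\cK$, and the bounded
convergence theorem completes the proof.
\end{proof}

\begin{prop}\label{prop:small}
Let $\cK\in\IK$ and $\eta\in(0,1)$. There are $n\ge2$ and
$\ve\in(0,\tau_0/2)$ such that, if $\cK_0,\dots,\cK_n$ are within $\ve$ of
$\cK$, then
\[
[u\circ\cF_n]\le C\eta\,\|u\|\qquad\text{for all }u .
\]
The constant $C$ is uniform; in particular it does not depend on $\eta$.
\end{prop}

\begin{proof}
Subtracting a constant and rescaling, we see that it is enough to prove
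$[u\circ\cF_n]\le C\eta$ when $A(u)+T(u)\le1$. For scales $t$ and $t'$ to be
chosen, put
\[
\beta=\int S_tu\,\rd\mu_\cK,\qquad f=S_tu-\beta,\qquad
v=f\circ F_n\circ\dots\circ F_2 .
\]
Then $\|f\|_\Lip\le C_t$. By~\eqref{eq:lip} and~\eqref{eq:LY0}, we also have
$A(v)+T(v)\le C_t$, whatever the value of $n$. Now
\[
u\circ\cF_n-\beta=(u-S_tu)\circ\cF_n+(v-S_{t'}v)\circ F_1+(S_{t'}v)\circ F_1 .
\]
Two applications of Lemma~\ref{lem:smooth} give, for every front $W$,
\[
\left|\int_W(u\circ\cF_n-\beta)\right|
\le Ct^{1/4}+C_t\,(t')^{1/4}
+2\pi\sup_x\left|\int v\,k_{t',x}\,\rd m\right| .
\]
Choose $t$, and then $t'$, so that each of the first two terms is at most
$\eta^2/3$. Since $\|f\|_\Lip\|k_{t',x}\|_\Lip\le C_tC_{t'}$,
Lemma~\ref{lem:mixing} applied to $\cK_1,\dots,\cK_n$ provides $n$ and $\ve$
for which the third term is also at most $\eta^2/3$. We take $n$ so large that
$\vartheta^n\le\eta^2$ as well. None of these choices depends on $u$. Thus
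\begin{equation}\label{eq:weak}
\left|\int_W(u\circ\cF_n-\beta)\right|\le\eta^2
\qquad\text{for all fronts }W .
\end{equation}
Taking a front of length $\pi$ and recalling that $A(u\circ\cF_n)\le C$, we
find that $|\beta|\le C$.

If $|W|\ge\eta^2$, the right side of~\eqref{eq:weak} is at most
$\eta|W|^{1/2}$. If $|W|<\eta^2$, then~\eqref{eq:growth} bounds the left side
by $C\eta|W|^{1/2}+|\beta||W|\le C\eta|W|^{1/2}$. Hence
$A(u\circ\cF_n-\beta)\le C\eta$.
\end{proof}

\subsection{The contraction}
We now prove (c). Given $\cK$ and $\eta$, take $n$ and $\ve$ from
Proposition~\ref{prop:small}. Consider an admissible sequence
$\cK_0,\dots,\cK_{k+n}$ whose last $n+1$ members are within $\ve$ of $\cK$.
Let $w=u\circ F_{k+n}\circ\dots\circ F_{k+1}$. Then $[w]\le C\eta\|u\|$ by the
proposition, and $T(w)\le C\|u\|$ by (b). So~\eqref{eq:LY} gives
\[
\|u\circ\cF_{k+n}\|=\|w\circ\cF_k\|\le C(\sigma^k+\eta)\|u\| .
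\]
Fix $\eta$ and $k_0$ with $C(\sigma^{k_0}+\eta)\le\frac12$. Then (c) holds
with $N(\cK)=k_0+n$ and $\ve(\cK)=\ve$. This proves Theorem~\ref{thm:tech},
and with it Theorem~\ref{thm:main}. \qed

\section{Completing the proofs}\label{sec:completion}

\begin{proof}[Proof of Corollary~\ref{cor:SYZ}]
Let $\IK$ be the closure of the given space in its own metric. For rigid
scatterers it is compact, because positions and orientations range over a
compact set. For variable shapes it is compact in the $C^3$ metric by the
Arzel\`a--Ascoli theorem. In that case the number of scatterers is bounded,
and it is constant along each sequence, so we treat its values separately. In
both cases $d$ is at most a constant times the given metric, so $\IK$ is
$d$-compact. Conditions (H1) and (H2) pass to the closure. In a limiting
configuration, every closed segment of the given length still meets a boundary
at an angle at least $\vf_0$. Prolonging the segment at both ends gives (H3).

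For each configuration, the change from $(r,\vf)$ to $(\theta,\vf)$ is
bi-Lipschitz with uniform constants. We make this change for $f$ using $\cK_n$
and for the densities using $\cK_0$. Then $\mu^1-\mu^2=h\,\rd m$, where
$h=(\rho^1-\rho^2)\,c$ has integral zero. Since $\mu^i$ is a probability
measure, the H\"older constant of $\log\rho^i$ bounds $\sup\rho^i$, and hence
$\|\rho^i\|_{C^{1/6}}$. Theorem~\ref{thm:main}, applied with the exponent
$\min(\gamma,\frac16)$, gives the result with
$\theta_\gamma=\omega^{\min(\gamma,1/6)}$.
\end{proof}

Theorems~3 and~4 of~\cite{SYZ} follow as well. The former asserts decay of
correlations for fixed tables, at a rate that is uniform over the space with
variable shapes. For observables $f$ and $g$, it is Theorem~\ref{thm:main}
with a constant sequence and $h\,\rd m=(g-\int g\,\rd\mu_\cK)\,\rd\mu_\cK$.

The latter asserts memory loss for sequences made of consecutive stays near
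finitely many reference configurations, each stay being long enough and close
enough in terms of its reference configuration $\cK$. Take $N(\cK)$ and
$\ve(\cK)$ from Theorem~\ref{thm:tech}, and cut each stay into blocks of
length between $N(\cK)$ and $2N(\cK)$. Every block halves the seminorm.
So~\eqref{eq:lipdecay} holds with $N$ equal to twice the largest $N(\cK)$
among the reference configurations, and the rest of the argument is unchanged.

\end{document}
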